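\documentclass{article}

\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem*{transfer}{Transfer theorem}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{On the number of lambda-terms of bounded unary height:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider closed lambda-terms of unary height at most $k$. Bodini, Gardy, Gittenberger and
Go{\l}\k{e}biewski showed that the number of such terms of size $n$ is asymptotically
$h_kn^{-3/2}\rho_k^{-n}$, unless $k$ belongs to the sequence $1,8,135,21760,\dots$, in which case
the exponent is $-5/4$. We give a short proof of their result, including the position of the
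dominant radicand in the generating function and the value of the constant. The dominant
singularity is constructed directly from a quadratic recurrence with one real parameter, so that
the roots of different radicands never have to be compared. The two cases are treated together,
and we obtain a formula for $h_k$ for every $k$.
\end{abstract}

\section{Introduction}

The subject of this paper is the asymptotic number of closed lambda-terms in which the nesting
depth of the abstractions is bounded. Lambda-terms are the expressions of Church's lambda
calculus. They are formed from variables by applying one term to another and by binding a variable
with the symbol $\lambda$. Combinatorially, a closed term is a unary-binary tree in which each leaf
selects one of its unary ancestors. These selections make the number of terms grow faster than any
exponential (see \cite{BGGJ13,GrLe13}). If no branch may contain more than $k$ unary nodes, then
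the growth is exponential, and the generating function consists of $k+1$ nested square roots.

This class was first studied by Bodini, Gardy and Gittenberger \cite{BGG11} and then analyzed in
detail by Bodini, Gardy, Gittenberger and Go{\l}\k{e}biewski \cite{BGGG}. The main theorem of
\cite{BGGG}, given there in two parts as Theorems~2 and~3, describes a surprising
transition.\footnote{Numbers of statements in \cite{BGGG} refer to the arXiv version of October
2015.} The radicand which causes the dominant singularity moves one step outwards whenever $k$
passes a member of the sequence $(N_j)_{j\ge1}=(1,8,135,21760,\dots)$. At $k=N_j$ two radicands
vanish together, and the usual factor $n^{-3/2}$ becomes $n^{-5/4}$. Gittenberger and Larcher
\cite{GiLa19} built on this theorem to describe how the nodes of a random term are distributed over
the levels.

The proof in \cite{BGGG}, which is the only one we know of, locates the singularity by comparison.
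It shows that the radicands are monotone in the variable and in $k$, orders their roots, determines
when two of them have a common root, and excludes that three of them do. We need none of these
steps. We insert a real parameter $\theta\in[0,1)$ into the recurrence which defines $N_j$ and
choose it, by the intermediate value theorem, such that the outcome is $k$. This produces a point
$\rho$ together with the exact value of every radicand at $\rho$. All these values are
non-negative, and one or two of them are zero. Since generating functions have non-negative
coefficients, this is enough to identify $\rho$ as the dominant singularity. The exceptional bounds
are those for which $\theta=0$.

The functional equations and the integer sequences below are taken from \cite{BGG11,BGGG}. The
closest precursor of our argument is \cite[Lemma~15]{BGGG}, where the inner radicands are computed
from the outside inwards, under the assumption that two consecutive radicands vanish. In our
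notation this is the case $\theta=0$. What we add is the parameter $\theta$ and the use of that
computation to construct the singularity for every $k$. A rescaling similar to \eqref{eq:y} is
used in \cite{Bo26} for another counting problem. The argument on the circle of convergence is the
standard one behind the Daffodil Lemma \cite[Lemma~IV.1]{FlSe09}, and the mechanism by which nested
roots produce the exponent $\frac14$ is well known (see \cite{BD15}). The only result we use
without proof is the transfer theorem of singularity analysis.

The paper is organized in the following way. Section~\ref{sec:description} provides the definitions
and the generating functions. The main theorem is proved in Section~\ref{sec:height}, where we also
read off the behaviour of the singularity for large $k$. In Section~\ref{sec:bindings} the same
argument gives the number of terms with bindings of bounded unary length, and
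Section~\ref{sec:conclusion} contains some final remarks.

\section{Lambda-terms and their generating functions}
\label{sec:description}

\subsection{Representation as enriched trees}

We identify lambda-terms which differ only in the names of their bound variables. A closed term is
then a Motzkin tree, \emph{i.e.}, a plane rooted tree with out-degrees $0$, $1$ and $2$, in which
every leaf is bound to one of its unary ancestors. Leaves, unary nodes and binary nodes stand for
variables, abstractions and applications, respectively. The \emph{size} of a term is its number of
nodes.

\begin{definition}
The \emph{unary height} of a term is the largest number of unary nodes on a path from the root to a
leaf. The \emph{unary length} of a binding is the number of unary nodes on the path from the
binding node to the bound leaf, the binding node included.
\end{definition}

\subsection{Generating functions and singularities}

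Fix an integer $k\ge1$ and let $H_{\le k}(z)$ be the generating function of closed terms of unary
height at most $k$. For $1\le s\le k+1$ let $B_s(z)$ count the subtrees, together with the bindings
of their leaves, which can occur below exactly $k+1-s$ unary nodes in such a term. Thus
$H_{\le k}=B_{k+1}$. The root of such a subtree is a leaf, a binary node or, if $s\ge2$, a unary
node. Hence, with $B_0=0$,
\begin{equation}\label{eq:B}
B_s=(k+1-s)z+zB_s^2+zB_{s-1},\qquad 1\le s\le k+1.
\end{equation}
The power series solution is
\begin{equation}\label{eq:R}
B_s=\frac{1-\sqrt{R_s}}{2z},\qquad\text{where}\quad R_s=1-A_s,\quad A_s=4z^2(k+1-s+B_{s-1}).
\end{equation}
Note that $A_s$ has non-negative coefficients. We have $R_1=1-4kz^2$ and
$R_s=1-4(k+1-s)z^2-2z+2z\sqrt{R_{s-1}}$ for $s\ge2$, so $R_1,\dots,R_{k+1}$ are the radicands of
$H_{\le k}$, counted from the inside. They are called $R_{s,k}$ in \cite{BGGG}.

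\begin{definition}
A singularity $\zeta$ of $f$ has \emph{type} $\alpha\in(0,1)$ if
$f(z)-f(\zeta)\sim c\,(1-z/\zeta)^\alpha$ as $z\to\zeta$, with $c\ne0$. Among the singularities on
the circle of convergence, those of smallest type are \emph{dominant}. A radicand is
\emph{dominant} if it vanishes at a dominant singularity.
\end{definition}

In local expansions, $O(w^p)$ will always stand for a convergent power series in $w$ which is
divisible by $w^p$. We use the following special case of the theorem of Flajolet and Odlyzko
\cite{FO} (see \cite[Theorem~VI.5]{FlSe09}). The convergence of the local series provides the
continuation beyond the circle which is required there.

\begin{transfer}
Let $f$ be analytic for $|z|<\rho$ and at all but finitely many points of the circle $|z|=\rho$.
Assume that near each exceptional point $\zeta$ we have $f(z)=f(\zeta)-b_\zeta w+O(w^2)$, where
$w=(1-z/\zeta)^{\alpha_\zeta}$ and $1/\alpha_\zeta\ge2$ is an integer. Then
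\[
[z^n]f(z)=\sum_\zeta\left(\frac{\alpha_\zeta\,b_\zeta}{\Gamma(1-\alpha_\zeta)}+o(1)\right)
n^{-1-\alpha_\zeta}\zeta^{-n},\quad\text{as }n\to\infty.
\]
\end{transfer}

\section{Enumeration of terms with bounded unary height}
\label{sec:height}

\subsection{The radicands and the dominant singularity}

Set $x=1/(2z)$ and $y_s=x-B_s$. Then $y_0=x$ and $H_{\le k}=x-y_{k+1}$, and \eqref{eq:R} becomes
\begin{equation}\label{eq:y}
y_s^2=x^2R_s=(x^2-x-k)+s-1+y_{s-1},\qquad 1\le s\le k+1.
\end{equation}
Solved for $y_{s-1}$, this is a polynomial recurrence. If we start it at $y_{j+1}=0$ and write
$x^2-x-k=-j-\theta$, then it generates the following sequence.

\begin{definition}\label{def:u}
For $0\le\theta\le1$ and $i\ge0$ let
\[
u_0(\theta)=\theta,\qquad u_{i+1}(\theta)=u_i(\theta)^2+i+1+\theta,\qquad
N_i(\theta)=u_i(\theta)^2-u_i(\theta)+i+\theta .
\]
The integers $u_i=u_i(0)$ and $N_i=N_i(0)$ form the sequences $0,1,3,12,148,\dots$ and
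$0,1,8,135,21760,\dots$ of \cite{BGGG}.
\end{definition}

\begin{lemma}\label{lem:theta}
There is a unique $j\ge1$ with $N_j\le k<N_{j+1}$, and a unique $\theta\in[0,1)$ with
$N_j(\theta)=k$. We have $\theta=0$ if and only if $k=N_j$.
\end{lemma}

\begin{proof}
Induction gives $u_i(1)=u_{i+1}$, hence $N_i(1)=N_{i+1}$. For $i\ge1$ the polynomial $u_i(\theta)$
is at least $1$ and strictly increasing on $[0,1]$. Therefore $N_i(\theta)$ increases strictly and
continuously from $N_i$ to $N_{i+1}$. Since the $N_i$ are integers and $N_1=1$, the claim follows.
\end{proof}

For the rest of this section $j$ and $\theta$ are as in Lemma~\ref{lem:theta}; note that
$j\le N_j\le k$. We set
\[
\xi=u_j(\theta),\qquad \rho=\rho_k=\frac1{2\xi}.
\]
Then $u_j\le\xi<u_{j+1}$, and the equation $N_j(\theta)=k$ says that
\begin{equation}\label{eq:xi}
\xi^2-\xi-k=-j-\theta.
\end{equation}

\begin{theorem}[{\cite[Theorem~2]{BGGG}}]\label{thm:radicand}
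The point $\rho$ is the unique dominant singularity of $H_{\le k}(z)$.
\begin{itemize}
\item[(i)] If $N_j<k<N_{j+1}$, then $\rho$ has type $\frac12$ and $R_{j+1}$ is the only dominant
radicand.
\item[(ii)] If $k=N_j$, then $\rho=1/(2u_j)$ has type $\frac14$ and the dominant radicands are
$R_j$ and $R_{j+1}$.
\end{itemize}
\end{theorem}

\begin{remark}
The arXiv version of \cite{BGGG} names the $j$-th radicand in case~(i). This is a shift of the
index: for $k=2$ the innermost radicand vanishes at $1/\sqrt8$, whereas $1/\rho_2=2.908\ldots$ The
result is quoted with the index $j+1$ in \cite{GiLa19}.
\end{remark}

The proof will be completed in Section~\ref{sec:asymptotics}. We begin by writing down the values
which the $y_s$ will take at $\rho$. Let $\lambda_0=0$ and
$\lambda_\ell=\ell-\theta+\sqrt{\lambda_{\ell-1}}$ for $\ell\ge1$, and define
\begin{equation}\label{eq:eta}
(\eta_0,\eta_1,\dots,\eta_{k+1})=\Bigl(u_j(\theta),\dots,u_1(\theta),\;\theta,\;0,\;
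\sqrt{\lambda_1},\dots,\sqrt{\lambda_{k-j}}\,\Bigr).
\end{equation}
Thus $\eta_j=\theta$ and $\eta_{j+1}=0$. All other entries are positive, because $0\le\theta<1$.

\begin{prop}\label{prop:values}
For $0\le s\le k+1$ the series $B_s$ converges at $\rho$, and $y_s(\rho)=\eta_s$. For $s\ge1$ we
have $R_s(\rho)=(\eta_s/\xi)^2$.
\end{prop}

\begin{proof}
The numbers \eqref{eq:eta} satisfy $\eta_s^2=-j-\theta+s-1+\eta_{s-1}$. Indeed, this is the
recurrence for the $u_i(\theta)$ if $s\le j$, it reads $0=-\theta+\theta$ if $s=j+1$, and it is the
recurrence for the $\lambda_\ell$ if $s>j+1$. By \eqref{eq:xi}, they solve \eqref{eq:y} at $x=\xi$.

We have $y_0(\rho)=\xi=\eta_0$. If the assertion holds for $s-1$, then $A_s$ converges at $\rho$,
and \eqref{eq:y} gives $R_s(\rho)=(\eta_s/\xi)^2\ge0$. Hence $A_s(\rho)\le1$. The series
$1-\sqrt{1-t}$ has non-negative coefficients and converges for $0\le t\le1$. So
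$2zB_s=1-\sqrt{1-A_s}$ converges at $\rho$, with value $1-\eta_s/\xi$. This means
$y_s(\rho)=\eta_s$.
\end{proof}

\begin{lemma}\label{lem:circle}
Let $|\zeta|\le\rho$.
\begin{itemize}
\item[(i)] If none of $R_1,\dots,R_s$ vanishes at $\zeta$, then $B_s$ is analytic at $\zeta$.
\item[(ii)] If $R_s(\zeta)=0$, then $\zeta=\rho$, or else $k=s=1$ and $\zeta=-\frac12$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $|A_s(\zeta)|\le A_s(\rho)\le1$. Thus $R_s(\zeta)$ is either zero or has positive real
part. In the latter case the square root is analytic at $R_s(\zeta)$, and (i) follows from
\eqref{eq:R} by induction.

If $A_s(\zeta)=1$, then both inequalities are equalities, and $\zeta^n=\rho^n$ whenever
$[z^n]A_s>0$. For $s\ge2$ this applies to $n=3$ and $n=5$, since $B_{s-1}$ counts at least one tree
of size $1$ and one of size $3$. Hence $\zeta=\rho$. For $s=1$ we get $\zeta=\pm\rho$ and
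$\eta_1=0$. The latter requires $j=1$ and $\theta=0$, that is, $k=1$ and $\rho=\frac12$.
\end{proof}

\subsection{Local expansion and asymptotic number of terms}
\label{sec:asymptotics}

Let
\[
(m,\alpha)=\begin{cases}(j+1,\frac12)&\text{if }\theta>0,\\[2pt]
(j,\frac14)&\text{if }\theta=0.\end{cases}
\]
By Proposition~\ref{prop:values}, $R_m$ is the innermost radicand which vanishes at $\rho$. So
$B_{m-1}$ and $R_m$ are analytic at $\rho$, by Lemma~\ref{lem:circle}(i). The zero is simple,
because $A_m$ is a non-constant series with non-negative coefficients:
\[
\gamma:=-R_m'(\rho)=A_m'(\rho)>0.
\]

\begin{prop}\label{prop:local}
With $w=(1-z/\rho)^\alpha$ we have, near $\rho$,
\[
H_{\le k}(z)=H_{\le k}(\rho)-b\,w+O(w^2),\qquad\text{where}\quad
b=\frac{(\gamma\xi/2)^\alpha}{2^{k-j}\sqrt{\lambda_1\cdots\lambda_{k-j}}}.
\]
\end{prop}

\begin{proof}
It suffices to consider real $z<\rho$, where $w$ and all $y_s$ are positive. We have
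$x=\xi+O(w^{1/\alpha})$ and
\[
y_m^2=x^2R_m=\tfrac12\gamma\xi\,w^{1/\alpha}\,(1+O(w)).
\]
If $\theta>0$, this is $y_{j+1}^2$. If $\theta=0$, it is $y_j^2$, and \eqref{eq:y} and
\eqref{eq:xi} give $y_{j+1}^2=y_j+O(w^4)$. In both cases we obtain
\[
y_{j+1}=(\gamma\xi/2)^\alpha\,w+O(w^2).
\]
For $s>j+1$ we have $\eta_s>0$. As $x=\xi+O(w^2)$, taking the square root in \eqref{eq:y} shows
that
\begin{equation}\label{eq:step}
y_{s-1}=\eta_{s-1}+\beta w+O(w^2)\quad\Longrightarrow\quad
y_s=\eta_s+\frac{\beta}{2\eta_s}\,w+O(w^2).
\end{equation}
Apply this for $s=j+2,\dots,k+1$ and recall that $H_{\le k}=x-y_{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:radicand}]
By Propositions~\ref{prop:values} and~\ref{prop:local}, $H_{\le k}$ converges at $\rho$ and has a
singularity of type $\alpha$ there. The radicands which vanish at $\rho$ correspond to the zeros in
\eqref{eq:eta}. By Lemma~\ref{lem:circle} there is no other singularity on $|z|=\rho$, except at
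$-\frac12$ if $k=1$. At that point $R_2=1-2z+2z\sqrt{1-4z^2}$ is a convergent series in
$(1+2z)^{1/2}$ with constant term $2$. So $H_{\le1}$ is a convergent series in $(1+2z)^{1/2}$ as
well, and $-\frac12$ is not dominant, since $\alpha=\frac14$ for $k=1$.
\end{proof}

\begin{theorem}[{\cite[Theorem~3]{BGGG}, with the constant in both cases}]\label{thm:count}
As $n\to\infty$, the number of closed lambda-terms of size $n$ and unary height at most $k$
satisfies the following.
\begin{itemize}
\item[(i)] If $N_j<k<N_{j+1}$, then
\[
[z^n]H_{\le k}(z)\sim h_k\,n^{-3/2}\rho^{-n},\qquad
h_k=\frac{(\gamma\xi/2)^{1/2}}{2^{k-j+1}\sqrt{\pi\lambda_1\cdots\lambda_{k-j}}},
\]
where $\rho=1/(2\xi)$ is the smallest positive root of $R_{j+1}$ and $\gamma=-R_{j+1}'(\rho)$.
\item[(ii)] If $k=N_j$, then
\[
[z^n]H_{\le k}(z)\sim h_k\,n^{-5/4}(2u_j)^n,\qquad
h_k=\frac{\gamma^{1/4}(2u_j)^{1/4}}
{2^{k-j+2}\sqrt2\,\Gamma(3/4)\sqrt{\lambda_1\cdots\lambda_{k-j}}},
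\]
where $\gamma=-R_j'(1/(2u_j))$.
\end{itemize}
\end{theorem}

\begin{proof}
We have just checked the hypotheses of the transfer theorem. The point $\rho$ contributes
$(h_k+o(1))\,n^{-1-\alpha}\rho^{-n}$ with $h_k=\alpha b/\Gamma(1-\alpha)$, which is the stated
constant in each case. For $k=1$ the point $-\frac12$ adds a negligible term of order
$n^{-3/2}2^n$. By Lemma~\ref{lem:circle}(ii), no radicand has a positive root below $\rho$.
\end{proof}

\begin{remark}\label{rem:gamma}
Differentiating \eqref{eq:y} with respect to $x$ shows that $\gamma=2a_m$, where $a_1=2\xi$ and
$a_s=2\xi-1+a_{s-1}/(2\eta_{s-1})$. For $k=1,2,3,8$ we have $\theta\approx0$, $0.3392$, $0.5302$,
$0$, and we find $h_k\approx0.2426$, $0.5209$, $0.2318$, $9.319\cdot10^{-5}$. These values agree
with \cite[Table~2]{BGGG}.
\end{remark}

\subsection{The singularity for large $k$}

Equation \eqref{eq:xi} also tells us where the singularity lies.

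\begin{corollary}\label{cor:rho}
For every $k\ge1$ we have $1/\rho_k=1+\sqrt{1+4(k-j-\theta)}$. As $k\to\infty$,
\[
\rho_k=\frac1{2\sqrt k}-\frac1{4k}+\frac{\log_2\log k+O(1)}{4k^{3/2}}.
\]
\end{corollary}

\begin{proof}
The first formula is \eqref{eq:xi} solved for $\xi\ge1$. From $u_2=3$ and
$u_i^2\le u_{i+1}\le2u_i^2$ we get $3^{2^{i-2}}\le u_i\le6^{2^{i-2}}$ for $i\ge2$. Since
$u_j\le N_j\le k<N_{j+1}\le u_{j+2}$, it follows that $j=\log_2\log k+O(1)$. Hence
$1/\rho_k=2\sqrt k+1-(j+O(1))/\sqrt k$, and we take the reciprocal.
\end{proof}

\begin{remark}
The first two terms are given in \cite[Theorem~4]{BGGG}. For $N_{i-1}<k<N_i$ the error is stated
there as $O(k^{-3/2+2^{-i}})$. Since $k^{2^{-i}}$ is bounded on these ranges,
Corollary~\ref{cor:rho} shows that a factor $\log\log k$ has to be included.
\end{remark}

\section{Enumeration of terms with bindings of bounded unary length}
\label{sec:bindings}

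Let $G_{\le k}(z)$ be the generating function of closed terms in which every binding has unary
length at most $k$. The same steps give the other enumeration theorem of \cite{BGGG}.

\begin{theorem}[{\cite[Theorem~1]{BGGG}}]
Let $k\ge1$, $c_1=1$ and $c_s=4s-5+2\sqrt{c_{s-1}}$ for $s\ge2$. Then
\[
[z^n]G_{\le k}(z)\sim\sqrt{\frac{2k+\sqrt k}{4\pi\,c_2\cdots c_{k+1}}}\;
n^{-3/2}\bigl(1+2\sqrt k\,\bigr)^n,\quad\text{as }n\to\infty.
\]
\end{theorem}

\begin{proof}
A leaf below $h$ unary nodes can now be bound in $\min(h,k)$ ways. So $G_{\le k}=B_{k+1}$, where
\eqref{eq:B}--\eqref{eq:y} hold for $s\ge2$ and $B_1=kz+zB_1^2+zB_1$. Thus
\[
B_1=\frac{1-z-\sqrt{(1-z)^2-4kz^2}}{2z},\qquad
y_1=\tfrac12+\sqrt{(x-\tfrac12)^2-k}\quad\text{for small }z>0.
\]
This time take $\xi=\frac12+\sqrt k$, $\rho=1/(2\xi)$ and $w=(1-z/\rho)^{1/2}$. The other branch
point of $B_1$ is $1/(1-2\sqrt k)$, so $\rho$ is its only singularity in $|z|\le\rho$. The series
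$B_1$ converges at $\rho$, as it has non-negative coefficients and a finite limit there, and
$y_1=\frac12+(2k+\sqrt k)^{1/2}w+O(w^2)$.

Since $\xi^2-\xi-k=-\frac14$, the positive numbers $\eta_s=\frac12\sqrt{c_s}$ solve \eqref{eq:y} at
$x=\xi$ for $s\ge2$. The induction in Proposition~\ref{prop:values} and the case $s\ge2$ of
Lemma~\ref{lem:circle} now apply without change. They show that $y_s(\rho)=\eta_s$ and that
$G_{\le k}$ is analytic at all other points of the closed disc. By \eqref{eq:step}, the coefficient
of $w$ in $y_{k+1}$ is $(2k+\sqrt k)^{1/2}(c_2\cdots c_{k+1})^{-1/2}$. The transfer theorem
completes the proof.
\end{proof}

\section{Conclusion and perspectives}
\label{sec:conclusion}

For bounded unary height, the transition is governed by a single real number. If $\rho=1/(2\xi)$ is
the dominant singularity, then $j+\theta=k-(\xi^2-\xi)$. The integer part of this number gives the
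position of the dominant radicand, and its fractional part gives the value $(\theta/\xi)^2$ of the
next radicand inwards. The factor $n^{-5/4}$ appears exactly when the number is an integer.

The behaviour of $h_k$ as $k\to\infty$ was determined in \cite{BGGG} along the sequence $k=N_j$ and
left open for general $k$. We have not pursued this question, but Theorem~\ref{thm:count}(i) gives
a starting point. In that formula the proximity of $k$ to $N_j$ shows in the term $a_j/(2\theta)$
of Remark~\ref{rem:gamma}, and the proximity to $N_{j+1}$ in the factor $\lambda_1=1-\theta$.

\end{document}
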